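\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}

\title[On irreducible trees]{On trees with irreducible characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Akbari, Kumar, Mohar and Pragada that, for every odd $n\geq 7$, a pendant edge can be attached to the path on $n$ vertices so that the resulting tree has an irreducible characteristic polynomial. We also determine all irreducible trees with three leaves, and show that the number of irreducible trees with at most $N$ vertices is exponential in $N$.
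\end{abstract}
\maketitle

\section{Introduction}

This paper determines the orders in which irreducible trees exist: they are $1$ and the even numbers $N\geq 8$. A graph $G$ is called \emph{irreducible} if the characteristic polynomial $\chi_G(x)$ of its adjacency matrix is irreducible over $\Q$. Yu, Liu, Zhang and Heng constructed irreducible graphs by means of Eisenstein's criterion and field extensions \cite{YLZH}. For trees, Akbari, Kumar, Mohar and Pragada made two conjectures, which were presented at CanaDAM 2025 and are recorded in \cite[\S1]{AM}. The first is that there are infinitely many irreducible trees. The second and stronger one is that, for every odd $n\geq 7$, attaching a pendant edge to a suitable vertex of the path on $n$ vertices gives an irreducible tree.

In July 2026, Akbari and Mallahi-Karai proved the first conjecture \cite{AM}. They showed that the tree $E_N$, in which the pendant edge sits at the third vertex, is irreducible when $N>8$ and
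\begin{equation}\label{list}
N\equiv 2,\ 10,\ 16,\ 20,\ 22,\ 26,\ 28 \pmod{30}.
\end{equation}
Their proof rests on the determination of the cyclotomic factors of the Coxeter polynomial of $E_N$ by Gross, Hironaka and McMullen \cite{GHM}. It gives one tree in each of these orders, and leaves the second conjecture open in eight of the fifteen even classes modulo $30$. They also suggest that many trees, perhaps most, should be irreducible.

In this paper we prove the second conjecture for all $n$ (Theorem \ref{main}). We first decide irreducibility for every tree with three leaves (Theorem \ref{threearms}). The criterion shows that no finite list of positions for the pendant edge can serve for all $n$, so a position has to be found by a sieve. We then prove, by a different argument at the prime $2$, that for $N\geq42$ there are at least $2^{N/28-3}$ irreducible trees with at most $N$ vertices (Theorem \ref{many}). Apart from the base of the exponential, this cannot be improved. Nor can ``many'' be replaced by ``most'': irreducible trees have no symmetries, and such trees form an exponentially small proportion of all trees \cite{HRS}.

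Several ingredients come from earlier work. When only one root is large, Kronecker's theorem reduces irreducibility to the exclusion of roots of unity, and these may be tested at one convenient Galois conjugate. This scheme was used by Asaeda and Yasuda for Haagerup's graphs \cite[\S3]{AY}; for starlike trees and Salem numbers see \cite{MRS}. The reduction to Dynkin diagrams in Proposition \ref{reduce} is the method of \cite{GHM}, applied to three arms at once. A possible factorization $\pm g(x)g(-x)$ was excluded for $E_N$ in \cite{AM} by a parity argument, of which we give a version for all three-armed trees. Section \ref{two} uses Schwenk's exchange of limbs \cite{Sch} modulo $2$, inside a rooted product \cite{GM}.

\section{Tools from number theory and graph spectra}

We collect here what is needed later. The number-theoretic statements are classical, and we include their short proofs except for Kronecker's theorem itself.

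\begin{proposition}[Kronecker \cite{Kr}]\label{kron}
An algebraic integer whose conjugates all lie in the interval $(-2,2)$ is conjugate to $2\cos(\pi/m)$ or to $-2\cos(\pi/m)$ for some integer $m\geq 2$.
\end{proposition}

\begin{proof}
By Kronecker's theorem the number is $2\cos(\pi a/m)$ with $0<a<m$ and $\gcd(a,m)=1$. Its square $2+2\cos(2\pi a/m)$ is conjugate to $2+2\cos(2\pi/m)=(2\cos(\pi/m))^2$.
\end{proof}

\begin{lemma}\label{gauss}
Let $g\in\Z[x]$ be monic, and let $s_k$ be the sum of the $k$-th powers of its roots. Then $s_4\equiv s_2 \pmod 4$.
\end{lemma}

\begin{proof}
Let $e_i\in\Z$ be the elementary symmetric functions of the roots. We have $s_2=e_1^2-2e_2$ and $s_4=s_2^2-2(e_2^2-2e_1e_3+2e_4)$. Hence
\[
s_4\equiv e_1^4-2e_2^2\equiv e_1^2-2e_2 \pmod 4. \qedhere
\]
\end{proof}

\begin{lemma}[Sch\"onemann's criterion]\label{schon}
Let $\varphi\in\Z[x]$ be monic and irreducible modulo $2$, and put $R=\Z[x]/(4,\varphi)$. Let $f\in\Z[x]$ be monic with $f\equiv\varphi^e \pmod 2$, $e\geq1$. If the image of $f$ in $R$ is nonzero, then $f$ is irreducible over $\Q$.
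\end{lemma}

\begin{proof}
Suppose $f=gh$ with $g,h\in\Z[x]$ monic and nonconstant. Modulo $2$, both are positive powers of $\varphi$. So their images lie in $2R$, and the image of $f$ lies in $4R=0$.
\end{proof}

We use the Perron--Frobenius theorem and eigenvalue interlacing freely; see \cite{BH}. For a forest $T$ with $N$ vertices,
\begin{equation}\label{match}
\chi_T(x)=\sum_M(-1)^{|M|}x^{N-2|M|},
\end{equation}
where $M$ runs over the matchings of $T$. In particular the spectrum is symmetric about $0$, and $x$ divides $\chi_T$ when $N$ is odd. A graph with a nontrivial automorphism is reducible, because the vectors fixed by the automorphism form a proper nonzero rational subspace that is invariant under the adjacency matrix.

For integers $p,q,r\geq 1$, let $T(p,q,r)$ be the tree consisting of a center and three pendant paths, called arms, with $p-1$, $q-1$ and $r-1$ vertices. It has $p+q+r-2$ vertices. The trees with exactly three leaves are those with $p,q,r\geq2$.

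\begin{theorem}[Smith \cite{Sm}; see \cite{BH}]\label{smith}
The connected graphs of spectral radius less than $2$ are the Dynkin diagrams of types $A$, $D$, $E$. The spectral radius is $2\cos(\pi/h)$, where $h$ is the Coxeter number. Up to the order of its entries, a triple for which $T(p,q,r)$ is such a diagram is one of the following.
\[
\begin{array}{c|ccccc}
\text{\rm type} & A_{p+q-1} & D_{r+2} & E_6 & E_7 & E_8\\ \hline
\text{\rm triple} & (p,q,1) & (2,2,r) & (2,3,3) & (2,3,4) & (2,3,5)\\
h & p+q & 2r+2 & 12 & 18 & 30
\end{array}
\]
\end{theorem}

\section{Characteristic polynomials of trees with three arms}

Define polynomials $u_k(x)$ for $k\in\Z$ by
\[
u_0=0,\qquad u_1=1,\qquad u_{k+1}=xu_k-u_{k-1}.
\]
Then $u_k(2\cos\theta)=\sin k\theta/\sin\theta$. For $k\geq1$, $u_k$ is the characteristic polynomial of the path on $k-1$ vertices. Expansion at the center shows that the characteristic polynomial of $T(p,q,r)$ is
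\begin{equation}\label{chi}
\chi_{p,q,r}=x\,u_pu_qu_r-u_{p-1}u_qu_r-u_pu_{q-1}u_r-u_pu_qu_{r-1}.
\end{equation}
The aim of this section is the following criterion.

\begin{theorem}\label{threearms}
Let $p,q,r\geq 2$ and $N=p+q+r-2$. The tree $T(p,q,r)$ is irreducible if and only if it is $E_8=T(2,3,5)$ or the following three conditions hold:
\begin{itemize}
\item[(i)] $p,q,r$ are pairwise coprime;
\item[(ii)] $(p-1)(q-1)(r-1)$ is coprime to $N+1$;
\item[(iii)] no permutation of $(p,q,r)$ is congruent to $(2,3,5)$ modulo $30$.
\end{itemize}
\end{theorem}

For $E_N=T(2,3,N-3)$ the conditions say that $N\equiv 2,4\pmod 6$, $N\not\equiv4\pmod 5$ and $N\not\equiv 8\pmod{30}$. This is exactly the list \eqref{list}.

\begin{proposition}\label{reduce}
Let $m\geq2$, and let $p',q',r'\in\{0,\dots,m-1\}$ be the residues of $p,q,r$ modulo $m$. Then $2\cos(\pi/m)$ is an eigenvalue of $T(p,q,r)$ if and only if one of the following holds:
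\begin{itemize}
\item[(1)] at least two of $p',q',r'$ are zero;
\item[(2)] none of them is zero, and $T(p',q',r')$ is a Dynkin diagram with Coxeter number $m$.
\end{itemize}
\end{proposition}

Together with the table in Theorem \ref{smith}, this gives:

\begin{cor}\label{nocyc}
Let $p,q,r\geq2$. Conditions {\rm (i)--(iii)} hold if and only if none of the numbers $2\cos(\pi/m)$, $m\geq 2$, is an eigenvalue of $T(p,q,r)$.
\end{cor}

\begin{proof}[Proof of Proposition \ref{reduce}]
Evaluate all polynomials at $x=2\cos(\pi/m)$. Then $u_{k+m}=-u_k$ for all $k$, and $u_k>0$ for $1\leq k\leq m-1$. Each term of \eqref{chi} contains exactly one of $u_p,u_{p-1}$, and likewise for $q$ and $r$. Hence $\chi_{p,q,r}=\pm\chi_{p',q',r'}$, where we use \eqref{chi} as the definition when an index is zero.

If $p'=0$, then $u_{-1}=-1$ gives $\chi_{p',q',r'}=u_{q'}u_{r'}$. This vanishes exactly when $q'=0$ or $r'=0$. The cases $q'=0$ and $r'=0$ are symmetric.

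Now suppose that no residue is zero. Define a function $f$ on the vertices of $T(p',q',r')$ as follows. It is $1$ at the center. At distance $j$ from the center on the first arm it is $u_{p'-j}/u_{p'}$, and it is defined in the same way on the other two arms. The function $f$ is positive. By the recursion for $u_k$, it satisfies the eigenvalue equation for $x$ at every vertex other than the center. At the center the equation is
\[
x=\frac{u_{p'-1}}{u_{p'}}+\frac{u_{q'-1}}{u_{q'}}+\frac{u_{r'-1}}{u_{r'}},
\]
which is equivalent to $\chi_{p',q',r'}=0$. So if $\chi_{p',q',r'}=0$, then $x$ has a positive eigenvector and is the spectral radius of $T(p',q',r')$. Theorem \ref{smith} then gives (2). Conversely, (2) implies that $x$ is the spectral radius, so $\chi_{p',q',r'}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nocyc}]
Note first that $\gcd(r-1,N+1)=\gcd(r-1,p+q)$, and similarly for the other two arms.

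Suppose that $2\cos(\pi/m)$ is an eigenvalue. In case (1) of Proposition \ref{reduce}, condition (i) fails. In case (2) we go through the table.
\begin{itemize}
\item Type $A$: after a permutation, $m$ divides $r-1$ and $p+q$, so (ii) fails.
\item Types $D$ and $E_7$: $m$ and two of the residues are even, so (i) fails.
\item Type $E_6$: $m$ and two of the residues are divisible by $3$, so (i) fails.
\item Type $E_8$: (iii) fails.
\end{itemize}

Conversely, if (i) fails, then (1) holds with $m$ a common prime factor of two parameters. If (ii) fails, then after a permutation some prime $m$ divides $r-1$ and $p+q$. The residues are then $(0,0,1)$ or $(p',m-p',1)$ with $p'\neq0$, so (1) or (2) holds. If (iii) fails, then (2) holds with $m=30$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threearms}]
Write $\chi=\chi_{p,q,r}$, and let $A$ be the adjacency matrix.

Assume (i)--(iii). The spectrum is stable under Galois conjugation and under change of sign. So Proposition \ref{kron} and Corollary \ref{nocyc} show that every irreducible factor of $\chi$ has a root outside $(-2,2)$. Deleting the center leaves a union of paths, whose eigenvalues lie in $(-2,2)$. By interlacing, the only roots of $\chi$ outside $(-2,2)$ are therefore the spectral radius $\lambda$ and its negative, and both are simple.

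Suppose that $\chi$ is reducible. Then it has exactly two irreducible factors, the minimal polynomials of $\lambda$ and $-\lambda$. Thus $\chi(x)=\pm g(x)g(-x)$ with $g\in\Z[x]$ monic, and $N$ is even. Applying Lemma \ref{gauss} to $g$ gives
\[
\tr A^4-\tr A^2=2(s_4-s_2)\equiv 0\pmod 8 .
\]
On the other hand, counting closed walks in a tree with degrees $d_v$ gives $\tr A^4-\tr A^2=4\sum_v\binom{d_v}{2}$. Our tree has one vertex of degree $3$, three leaves, and $N-4$ vertices of degree $2$. Hence
\[
\tr A^4-\tr A^2=4(N-1)\equiv 4\pmod 8,
\]
a contradiction. So $\chi$ is irreducible.

Now assume that one of (i)--(iii) fails and that $\chi$ is irreducible. By Corollary \ref{nocyc}, $\chi$ is the minimal polynomial of some $2\cos(\pi/m)$. All its roots then lie in $(-2,2)$, so the tree has type $D$ or $E$. The diagrams of types $D$ and $E_6$ have nontrivial automorphisms, and $E_7$ has odd order. This leaves $E_8$. It is irreducible, because it has $8$ vertices and its eigenvalue $2\cos(\pi/30)$ has degree $8$.
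\end{proof}

\section{Sieving over primes and irreducible trees of every even order}

The path on $N-1$ vertices with a pendant edge at its $p$-th vertex is $T(2,p,N-p)$. The following theorem is therefore the conjecture of Akbari, Kumar, Mohar and Pragada, with $n=N-1$.

\begin{theorem}\label{main}
For every even $N\geq8$ there is a $p$ with $2\leq p\leq N-2$ such that $T(2,p,N-p)$ is irreducible. Consequently, an irreducible tree with $N$ vertices exists if and only if $N=1$, or $N$ is even and at least $8$.
\end{theorem}

The second sentence follows from the first. Indeed, trees of odd order $N>1$ are reducible by \eqref{match}, and every tree with $2$, $4$ or $6$ vertices has a nontrivial automorphism.

For $N=8$ we take $E_8$. From now on $N\geq10$ is even. Call an integer $p$ with $1\leq p\leq N-1$ \emph{good} if
\begin{itemize}
\item[(a)] $\gcd(p,N)=1$;
\item[(b)] $\gcd\bigl((p-1)(p+2),\,N+1\bigr)=1$;
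\item[(c)] $p\not\equiv3,5\pmod{30}$ in case $N\equiv 8\pmod{30}$.
\end{itemize}

\begin{claim}\label{good}
If $p$ is good, then $2\leq p\leq N-2$ and $T(2,p,N-p)$ is irreducible.
\end{claim}

\begin{proof}
Condition (b) excludes $p=1$ and $p=N-1$. Put $q=N-p$. By (a), $p$ and $q$ are odd and coprime, which gives (i). Since $q-1\equiv-(p+2)\pmod{N+1}$, condition (b) gives (ii). A failure of (iii) would force $\{p,q\}\equiv\{3,5\}$ and $N\equiv8\pmod{30}$, which (c) excludes.
\end{proof}

It remains to find a good $p$. We do so by explicit choices for $N\leq 3\cdot10^7$ and by a sieve beyond that bound.

\subsection{The case $N\leq 3\cdot 10^7$}

We use the following primes $p$. Under each one we list the set $S_p$ of odd primes dividing $p(p-1)(p+2)$, with the smallest in the top row.
\[
\begin{array}{c|ccccccccc}
p&11&17&59&107&149&179&227&269&347\\ \hline
 &5&17&29&53&37&89&113&67&173\\
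S_p&11&19&59&107&149&179&227&269&347\\
 &13& &61&109&151&181&229&271&349
\end{array}
\]
These nine sets are pairwise disjoint, and each of these $p$ satisfies (c). Since $p$ and $N+1$ are odd, we have the following: if $p<N$ is in the table and is not good, then some prime in $S_p$ divides $N(N+1)$.

\medskip\noindent
{\bf Case 1}: $10\leq N\leq108$. For $N\geq20$, the value $p=17$ is good unless $17\mid N$ or $19\mid N+1$, that is, unless $N\in\{34,56,68,94,102\}$. For the remaining orders one checks (a)--(c) directly with these values:
\begin{itemize}
\item $N=10$: $p=3$.
\item $N=12,14,16,18,56,94,102$: $p=5$.
\item $N=34$: $p=7$.
\item $N=68$: $p=11$.
\end{itemize}

\medskip\noindent
{\bf Case 2}: $110\leq N\leq510$. If none of $11,17,59,107$ were good, then
\[
N(N+1)\geq 2\cdot5\cdot17\cdot29\cdot53=261290>510\cdot511,
\]
which is impossible.

\medskip\noindent
{\bf Case 3}: $512\leq N\leq3\cdot10^7$. If none of the nine primes were good, then
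\[
N(N+1)\geq 261290\cdot37\cdot89\cdot113\cdot67\cdot173>10^{15}.
\]
This is again impossible.

\subsection{The case $N>3\cdot10^7$}

We look for $p$ among the numbers $6t-1$ with $1\leq t\leq X:=\lfloor N/6\rfloor$. Let $S$ consist of $5$ and the primes $\ell\geq7$ dividing $N(N+1)$. For each $\ell\in S$ we discard
\[
p\equiv 1,-2\pmod\ell\ \text{ if }\ell\mid N+1,\qquad\qquad p\equiv0\pmod\ell\ \text{ otherwise}.
\]
A surviving $p$ is good. Indeed, $p$ is coprime to $6$ and $(p-1)(p+2)$ is coprime to $3$, so (a) and (b) hold. If $N\equiv8\pmod{30}$, then $5\nmid N+1$, so $5\nmid p$. As $3\nmid p$ also, (c) holds.

Each $\ell\in S$ removes $\nu_\ell\leq2$ residue classes of $t$. A residue class modulo $d$ contains $X/d$ of the values of $t$, with an error less than $1$. By inclusion--exclusion, the number of survivors is at least
\[
X\prod_{\ell\in S}\Bigl(1-\frac{\nu_\ell}{\ell}\Bigr)-\Bigl(\prod_{\ell\in S}(1+\nu_\ell)-1\Bigr)
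>X\prod_{\ell\in S}\frac{\ell-2}{\ell}-3^{|S|}.
\]
It is therefore enough to prove that
\[
X\geq E:=\prod_{\ell\in S}\frac{3\ell}{\ell-2}.
\]

Write $3\ell/(\ell-2)=w(\ell)\,\ell^{1/3}$, where $w(\ell)=3\ell^{2/3}/(\ell-2)$. The function $w$ is decreasing for $\ell>2$, and $w(31)>1>w(37)$. The product of $w(\ell)$ over the eight primes from $7$ to $31$ is
\[
\frac{3^8\cdot 6685349671^{2/3}}{2075517675}=11.2\ldots<12 .
\]
The prime $5$ contributes the factor $5$ to $E$, and the product of the other primes in $S$ is at most $N(N+1)/2$. Since $(N+1)^{1/3}>310$, we obtain
\[
E\leq 60\Bigl(\frac{N(N+1)}2\Bigr)^{1/3}<48\,(N+1)^{2/3}<\frac{48\,(N+1)}{310}<\frac{N-4}{6}\leq X .
\]
So a good $p$ exists. By Claim \ref{good}, Theorem \ref{main} is proved. \qed

\section{Factorization modulo $2$ and the number of irreducible trees}\label{two}

There are only polynomially many trees with three leaves. In this section we obtain exponentially many irreducible trees by joining copies of two rooted trees that have the same polynomials modulo $2$ but not modulo $4$.

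\begin{theorem}\label{many}
Let $j\geq2$ and $m=2^j-1$. There are at least $2^{m-2}$ pairwise non-isomorphic irreducible trees with $14m$ vertices and maximum degree $3$. In particular, for every $N\geq42$ there are at least $2^{N/28-3}$ irreducible trees with at most $N$ vertices.
\end{theorem}

Let $\Gamma=T(3,4,5)$, whose arms have $2$, $3$ and $4$ vertices. Let $v_0$ be the neighbor of the center on the shortest arm, and let $v_1$ be the vertex at distance $2$ from the center on the longest arm. For $a\in\{0,1\}$, join $v_a$ by an edge to one end of a new path on $4$ vertices, and take the other end of that path as the root. This gives a rooted tree $L_a$ with $14$ vertices. Let $P_a$ be the characteristic polynomial of $L_a$, and let $Q_a$ be that of $L_a$ with its root deleted. Put
\[
\varphi=x^7+x^6+x^4+x^2+1 .
\]

\begin{lemma}\label{limbs}
The polynomial $\varphi$ is irreducible modulo $2$. Moreover,
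\begin{gather*}
P_0\equiv P_1\equiv\varphi^2,\qquad Q_0\equiv Q_1\equiv x(x^6+x^4+1)^2\pmod 2,\\
P_1-P_0=2x^2(x^2-1)(x^2-2).
\end{gather*}
\end{lemma}

We prove the lemma at the end of the section. For a word $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)\in\{0,1\}^m$, take disjoint copies of $L_{\varepsilon_1},\dots,L_{\varepsilon_m}$ and join their roots, in this order, into a path. We call this path the \emph{spine}. The resulting tree $T_\varepsilon$ has $14m$ vertices and maximum degree $3$.

\begin{proposition}\label{words}
Let $m=2^j-1$ with $j\geq2$. If the number $t$ of odd indices $i$ with $\varepsilon_i=1$ is odd, then $T_\varepsilon$ is irreducible.
\end{proposition}

\begin{proof}
Sort the matchings in \eqref{match} according to their edges on the spine. This gives
\begin{equation}\label{spine}
\chi_{T_\varepsilon}=\sum_M(-1)^{|M|}\prod_{i\text{ covered by }M}Q_{\varepsilon_i}\prod_{i\text{ not covered by }M}P_{\varepsilon_i},
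\end{equation}
where $M$ runs over the matchings of the spine.

We first reduce modulo $2$. By Lemma \ref{limbs} we may replace every $\varepsilon_i$ by $0$, and then \eqref{spine} becomes $Q_0^m\,u_{m+1}(P_0/Q_0)$. For $x=z+z^{-1}$ we have
\[
u_{2^j}(x)=\prod_{i=0}^{j-1}\bigl(z^{2^i}+z^{-2^i}\bigr),
\]
so $u_{m+1}\equiv x^m\pmod 2$. Hence
\[
\chi_{T_\varepsilon}\equiv P_0^m\equiv\varphi^{2m}\pmod 2 .
\]

Next we compute in $R=\Z[x]/(4,\varphi)$. This is a free $\Z/4\Z$-module, and $R/2R$ is the field $\F_{128}$. By Lemma \ref{limbs}, the elements $P_0$ and $P_1$ lie in $2R$, while $Q_0$ and $Q_1$ are units that are congruent modulo $2R$. So every term of \eqref{spine} with at least two uncovered vertices is zero in $R$. Since $m$ is odd, the remaining matchings leave exactly one vertex $i$ uncovered. There is one such matching for each odd $i$, and none for even $i$. The number of odd indices is $2^{j-1}$, which is even, and $2P_0=0$ in $R$. Therefore, in $R$,
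\[
\chi_{T_\varepsilon}=\pm Q_0^{m-1}\sum_{i\text{ odd}}P_{\varepsilon_i}
=\pm\, t\,Q_0^{m-1}(P_1-P_0)
=2\,Q_0^{m-1}x^2(x^2-1)(x^2-2).
\]
The polynomial $x^2(x^2-1)(x^2-2)$ is nonzero modulo $2$ and has degree less than $7$, so it is a unit of $R$. Thus $\chi_{T_\varepsilon}\neq0$ in $R$, and Lemma \ref{schon} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Exactly $2^{m-1}$ words satisfy the hypothesis of Proposition \ref{words}. We check that $T_\varepsilon$ determines $\varepsilon$ up to reversal.

Deleting a vertex of the spine leaves at least two components with $13$ or more vertices. Deleting any other vertex leaves only one such component. So the spine is determined by the tree. Removing the edges of the spine recovers the sequence of trees $L_{\varepsilon_i}$, up to reversal. Finally, $L_0$ and $L_1$ are not isomorphic, because $P_0\neq P_1$. This gives at least $2^{m-2}$ isomorphism classes.

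Given $N\geq42$, take the largest $m=2^j-1$ with $14m\leq N$. Then $j\geq2$ and $14(2m+1)>N$, so $m-2>N/28-3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limbs}]
The polynomial $\varphi$ has no root in $\F_2$. Its remainders on division by the irreducible polynomials $x^2+x+1$, $x^3+x+1$ and $x^3+x^2+1$ over $\F_2$ are $x^2$, $x^2+x+1$ and $x^2+1$. So it has no factor of degree at most $3$, and it is irreducible modulo $2$.

The forest $\Gamma-v_0$ consists of a single vertex and a path on $8$ vertices. The forest $\Gamma-v_1$ consists of an edge and $E_7=T(2,3,4)$. Using \eqref{chi}, we find
\begin{align*}
\chi_\Gamma&=x^{10}-9x^8+27x^6-32x^4+13x^2-1,\\
\chi_{\Gamma-v_0}&=x(x^8-7x^6+15x^4-10x^2+1),\\
\chi_{\Gamma-v_1}&=(x^2-1)(x^7-6x^5+9x^3-3x)=\chi_{\Gamma-v_0}-2x(x^2-1).
\end{align*}
Sorting matchings according to whether they contain the edge from $v_a$ to the new path gives
\[
P_a=u_5\,\chi_\Gamma-u_4\,\chi_{\Gamma-v_a},\qquad Q_a=u_4\,\chi_\Gamma-u_3\,\chi_{\Gamma-v_a},
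\]
where $u_3=x^2-1$, $u_4=x^3-2x$ and $u_5=x^4-3x^2+1$. Hence $P_1-P_0=2x^2(x^2-1)(x^2-2)$ and $Q_1\equiv Q_0\pmod 2$. Expanding,
\begin{align*}
P_0&=x^{14}-13x^{12}+64x^{10}-151x^8+176x^6-93x^4+18x^2-1,\\
Q_0&=x^{13}-12x^{11}+53x^9-108x^7+102x^5-38x^3+3x .
\end{align*}
Modulo $2$ these are $\varphi(x^2)\equiv\varphi^2$ and $x(x^{12}+x^8+1)\equiv x(x^6+x^4+1)^2$.
\end{proof}

\end{document}
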